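\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\pr{\mathsf{P}}
\def\ep{\mathsf{E}}

\begin{document}

\title{\bf Recurrence and rate of escape of the center of mass of an arbitrary random walk, with applications to the elephant random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H os raised the problem of the long-time behavior of the center of mass $G_n=(S_1+\cdots+S_n)/n$ of a random walk. Grill (1988) proved that, for the simple random walk, $G_n$ is recurrent only in dimension one. Lo and Wade (2019) extended this under moment and lattice conditions. They asked for a necessary and sufficient condition for recurrence, and conjectured that in dimension $d\ge2$ the center of mass of every random walk escapes at least as fast as $n^{1/2-o(1)}$. In this paper both problems are solved, with no moment, symmetry or lattice condition. For $d\ge2$ we prove the conjecture in the form of a sharp integral test. For $d=1$ we show that $G_n$ is either dense or transient, according to an explicit integral of the truncated moments of a step $X$. Equivalently, $G_n$ is recurrent exactly when the random walk with step $UX$ is, where $U$ is an independent uniform variable. As an application, we determine when the center of mass of the elephant random walk with random step sizes is recurrent, in every dimension and all three regimes, and find its exact rate of escape in the diffusive regime.

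{\bf Keywords:} center of mass, recurrence, rate of escape, Chung--Fuchs criterion, anti-concentration, elephant random walk

{\bf AMS 2020 subject classifications:} Primary 60G50; Secondary 60F15
\end{abstract}

\section{Center of mass of a random walk}

Let $X,X_1,X_2,\ldots$ be independent and identically distributed (i.i.d.) random vectors in $\mathbb R^d$. The random walk, the integrated walk and the center of mass are
$$S_n=\sum_{i=1}^nX_i,\qquad A_n=\sum_{k=1}^nS_k=\sum_{i=1}^n(n+1-i)X_i,\qquad G_n=\frac{A_n}{n}.$$
We call $G_n$ {\em transient} if $|G_n|\to\infty$ a.s., and {\em recurrent} if a.s.\ every point of $\mathbb R^d$ is a limit point of $G_n$.

For the walk itself these questions have complete answers. Chung and Fuchs \cite{CF} characterized recurrence through the characteristic function $\varphi$ of $X$. In the final form of their criterion, due to Ornstein \cite{Orn} and Stone \cite{Stone}, a walk on the line with $\pr(X=0)<1$ is recurrent if and only if
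\begin{equation}\label{eq:CF}
\mathrm{Re}\,\frac1{1-\varphi(t)}\ \text{ is not integrable at } t=0 .
\end{equation}
Dvoretzky and Erd\H os \cite{DE} found the rate of escape of the simple random walk for $d\ge3$. Kesten \cite{Kes} proved Erickson's conjecture that no genuinely $d$-dimensional walk escapes more slowly.

Much less is known about the center of mass, which is not a Markov chain. Answering a question of Erd\H os, Grill \cite{Grill} showed that for the simple random walk it is recurrent when $d=1$ and transient when $d\ge2$. Bercu and Laulin \cite{BL21} studied the center of mass of the elephant random walk. Zhang \cite{Zhang} obtained its Gaussian approximation and its laws of the iterated logarithm. To our knowledge, the most general results on recurrence are those of Lo and Wade.

\begin{theorem}\label{th:LW} {\rm(\cite{LW})}
\begin{itemize}
\item[\rm(i)] Let $d=1$ and $\pr(X=0)<1$. If $X$ is symmetric and integrable, or centered with finite variance, then $G_n$ is recurrent.
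\item[\rm(ii)] Let $d=1$. If $X$ is a symmetric lattice variable in the domain of normal attraction of a stable law of index $\alpha<1$, then $G_n$ is transient.
\item[\rm(iii)] Let $d\ge2$. If $X$ is a centered lattice vector with a finite nonsingular covariance matrix, then $\log|G_n|/\log n\to1/2$ a.s.
\end{itemize}
\end{theorem}

Lo and Wade left open the problem of a necessary and sufficient condition for recurrence. They also conjectured that
\begin{equation}\label{eq:conj}
\liminf_{n\to\infty}\frac{\log|G_n|}{\log n}\ge\frac12\quad a.s.
\end{equation}
whenever the support of $X$ is not contained in a line through the origin.

The difficulty is as follows. The usual concentration bound $\pr(|G_n|\le r)\le C(r/\sqrt n)^d$ is not summable when $d=2$, nor in any dimension when $r$ is close to $\sqrt n$. If the variance is finite, then $G_n$ moves slowly, since
\begin{equation}\label{eq:speed}
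G_n-G_{n-1}=\frac{S_n-G_n}{n-1},
\end{equation}
and it can be examined along a sparse sequence of times. For a general walk there is no bound on this speed.

\section{Rate of escape and recurrence criterion}

Our first theorem is the counterpart of Kesten's theorem for the center of mass. For a positive non-increasing sequence $g$, consider the series
\begin{equation}\label{eq:test}
\sum_{n=1}^\infty\frac{g(n)^{d-1}}{n}.
\end{equation}

\begin{theorem}\label{th:escape}
Suppose that $d\ge2$ and that the support of $X$ spans $\mathbb R^d$.
\begin{itemize}
\item[\rm(i)] If \eqref{eq:test} converges, then
$$\lim_{n\to\infty}\frac{|G_n|}{\sqrt n\,g(n)}=\infty\quad a.s.$$
\item[\rm(ii)] If \eqref{eq:test} diverges, $\ep X=0$ and $\ep|X|^2<\infty$, then
$$\liminf_{n\to\infty}\frac{|G_n|}{\sqrt n\,g(n)}=0\quad a.s.$$
\end{itemize}
\end{theorem}

The main assertion is (i), and (ii) shows that it cannot be improved. Applying (i) in the linear span of the support gives the following.

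\begin{corollary}\label{cor:conj}
If the support of $X$ is not contained in a line through the origin, then for every $\epsilon>0$, a.s.\ $|G_n|\ge\sqrt n/(\log n)^{1+\epsilon}$ for all large $n$. In particular, the conjecture \eqref{eq:conj} is true.
\end{corollary}

It remains to consider $d=1$. Let $\chi(u)=\max(-1,\min(1,u))$, and for $x>0$ put
$$Q(x)=\ep\big[\chi(X/x)^2\big],\qquad m(x)=x\,\ep\big[\chi(X/x)\big].$$
Thus $m(x)$ and $x^2Q(x)$ are the first two moments of $X$ cut off at $\pm x$. Define
\begin{equation}\label{eq:I}
I=\int_1^\infty\frac{Q(x)}{x^2Q(x)^2+m(x)^2}\,dx .
\end{equation}

\begin{theorem}\label{th:rec}
Suppose that $d=1$ and $\pr(X=0)<1$.
\begin{itemize}
\item[\rm(i)] If $I<\infty$, then $G_n$ is transient.
\item[\rm(ii)] If $I=\infty$, then $G_n$ is recurrent.
\end{itemize}
\end{theorem}

The next corollary compares this criterion with that of Chung and Fuchs.

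\begin{corollary}\label{cor:CF}
Suppose that $d=1$ and $\pr(X=0)<1$.
\begin{itemize}
\item[\rm(i)] Let $U_1,U_2,\ldots$ be i.i.d., uniform on $[0,1]$ and independent of the steps. Then $G_n$ is recurrent if and only if the random walk $\sum_{i\le n}U_iX_i$ is recurrent.
\item[\rm(ii)] If $S_n/n\to0$ in probability, in particular if $\ep X=0$, then $G_n$ is recurrent.
\item[\rm(iii)] If $S_n$ is transient, then so is $G_n$. The converse is false, even for symmetric steps.
\end{itemize}
\end{corollary}

\begin{remark}
For symmetric steps, $I=\int_1^\infty dx/\ep[\min(X^2,x^2)]$. If moreover $\pr(|X|>x)$ is of order $x^{-1}(\log x)^{\gamma}$, then $G_n$ is recurrent exactly when $\gamma\le1$. This includes the Cauchy walk, which lies between cases (i) and (ii) of Theorem \ref{th:LW}.
\end{remark}

Both transience results follow from one local estimate. It says that when the speed \eqref{eq:speed} is high, the position of $G_n$ is spread out in proportion.

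\begin{proposition}\label{prop:local}
Let $d\ge1$, and suppose that the law of $X$ is not carried by an affine hyperplane. Let a unit vector $e$ and a number $\psi\in[0,1]$ be symmetric measurable functions of $X_1,\ldots,X_n$. Put $s=|e\cdot S_n|$ and $V^2=\sum_{i\le n}(e\cdot X_i)^2$. Then for $1\le r\le\sqrt n$,
\begin{equation}\label{eq:local}
\ep\big[\psi;\,|G_n|\le r\big]\le C\Big(\frac r{\sqrt n}\Big)^d\left\{\sqrt n\;\ep\Big[\frac{\psi V^2}{(V+s)^3};\,V\ge c\sqrt n\Big]+\frac1n\right\},
\end{equation}
where $c,C>0$ depend only on the law of $X$.
\end{proposition}

\begin{remark}
The proof of Proposition \ref{prop:local} rests on an inequality for random permutations which S\"oze \cite{Soze} proved in order to count real zeros of random polynomials. We combine it with Esseen's concentration inequality \cite{Ess}. For Theorem \ref{th:rec} we measure time scales by the function $Q(x)+|m(x)|/x$, a variant of the one used by Pruitt \cite{Pru}. The idea of weighing one large jump against the accumulated drift is familiar from Erickson \cite{Eri}.
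\end{remark}

\section{Applications to the elephant random walk}

The elephant random walk (ERW) is due to Sch\"utz and Trimper \cite{ST}, and its $d$-dimensional version to Bercu and Laulin \cite{BL19}. Fix $0<p<1$. The first direction $\sigma_1$ is uniform among the $2d$ signed coordinate vectors. For $n\ge1$ an index $\beta_n$ is drawn uniformly from $\{1,\ldots,n\}$. With probability $p$ we set $\sigma_{n+1}=\sigma_{\beta_n}$, and otherwise $\sigma_{n+1}$ is uniform among the other $2d-1$ directions.

Let $Z_1,Z_2,\ldots$ be i.i.d.\ step sizes, independent of all this, with mean $\mu_Z\ne0$, variance $\sigma_Z^2$, and $\ep|Z_1|^{2+\epsilon}<\infty$ for some $\epsilon>0$. Put
$$T_n=\sum_{k=1}^n\sigma_kZ_k,\qquad\Gamma_n=\frac1n\sum_{k=1}^nT_k,\qquad\rho=\frac{2dp-1}{2d-1}.$$
The cases $\rho<1/2$, $\rho=1/2$ and $\rho>1/2$ are the diffusive, critical and superdiffusive regimes. We shall use the following results of Zhang.

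\begin{theorem}\label{th:Zhang} {\rm(\cite[Theorems 3.1, 3.2 and 4.1]{Zhang})}
On a suitable probability space there are independent $d$-dimensional standard Brownian motions $W$ and $B$ such that the following hold a.s.
\begin{itemize}
\item[\rm(i)] If $\rho<1/2$, then $T_n/n\to0$ and $\Gamma_n=\mathcal Y(n)/n+o(n^{1/2-\gamma})$ for some $\gamma>0$, where
$$\mathcal Y(t)=\frac1{\sqrt d}\int_0^t\Big(\sigma_ZW(s)+\mu_Zs^\rho\int_0^su^{-\rho}dB(u)\Big)ds .$$
\item[\rm(ii)] If $\rho=1/2$, then $T_n/n\to0$ and
$$\Gamma_n=\frac{2\mu_Z}{3\sqrt d}\sqrt n\int_1^nu^{-1/2}dB(u)+O\big(\sqrt{n\log\log n}\big).$$
\item[\rm(iii)] If $\rho>1/2$, then $\Gamma_n/n^\rho$ converges to a nonzero random vector.
\end{itemize}
\end{theorem}

The next theorem describes the returns of $\Gamma_n$ to the neighborhood of the origin.

\begin{theorem}\label{th:ERW}
\begin{itemize}
\item[\rm(i)] If $d=1$, then $\Gamma_n$ is recurrent for $p\le3/4$ and transient for $p>3/4$.
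\item[\rm(ii)] If $d\ge2$ and \eqref{eq:test} converges, then $|\Gamma_n|/(\sqrt n\,g(n))\to\infty$ a.s., in all three regimes. In particular, $\Gamma_n$ is transient.
\item[\rm(iii)] If $d\ge2$, $\rho<1/2$ and \eqref{eq:test} diverges, then $\liminf_n|\Gamma_n|/(\sqrt n\,g(n))=0$ a.s.
\end{itemize}
\end{theorem}

\begin{remark}
The planar ERW is recurrent for $p<5/8$, as shown by Qin \cite{Qin} and by Curien and Laulin \cite{CL}. Its center of mass nevertheless escapes, and the test for its rate is the same for all such $p$. At criticality the error in Theorem \ref{th:Zhang} is too large to yield (ii), so we prove (ii) directly. That proof needs only $\ep Z_1^2<\infty$.
\end{remark}

\section{Proofs}

The letters $c,C$ denote positive constants which may change from line to line. They may depend on the law of the steps and on parameters that have been fixed. We write $f\asymp f'$ if $cf'\le f\le Cf'$, and $\mathscr F_n=\sigma(X_1,\ldots,X_n)$.

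Suppose that, in Theorem \ref{th:escape} or \ref{th:rec}, $u\cdot X=a$ a.s.\ for some $u\ne0$. Then $a\ne0$ and $|G_n|\ge cn$. Moreover $X$ is not centered, and $I<\infty$ if $d=1$. Both theorems hold in this case. We therefore assume from now on that the law of $X$ is not carried by an affine hyperplane.

\subsection{Proof of the local estimate}

Let $\pi$ be a uniform random permutation of $\{1,\ldots,n\}$.

\begin{lemma}\label{lem:Soze} {\rm(S\"oze \cite[Lemma 4]{Soze})}
There are absolute constants $c,C$ such that, if $n\ge2$, $\sum_iw_i=0$ and $\sum_iw_i^2=1$, then
$$\pr\Big(\Big|\sum_{i=1}^n\pi(i)w_i-tn\Big|\le1\Big)\le\frac Cn\,e^{-c|t|},\qquad t\in\mathbb R .$$
\end{lemma}

\begin{lemma}\label{lem:perm}
Let $x_1,\ldots,x_n$ be real numbers, $s=|\sum_ix_i|$ and $V^2=\sum_ix_i^2>0$. For every $u>0$,
$$P:=\pr\Big(\Big|\frac1n\sum_{i=1}^n\pi(i)x_i\Big|\le u\Big)\le C\,\frac{u(V+u)^2}{(V+s)^3}+\frac Cn .$$
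\end{lemma}

{\bf Proof.} We may assume that $n\ge32$ and $\sum_ix_i=s$. Put $v^2=V^2-s^2/n$. If $v>0$, let $w_i=(x_i-s/n)/v$. Then
$$\frac1n\sum_i\pi(i)x_i=\frac{n+1}{2n}s+\frac vn\sum_i\pi(i)w_i .$$
The event in question puts $\sum_i\pi(i)w_i$ in an interval of length $2un/v$, whose points have modulus at least $n(s/2-u)/v$. Cover it by intervals of length $2$. Lemma \ref{lem:Soze} gives
\begin{equation}\label{eq:perm}
P\le C\Big(\frac uv+\frac1n\Big)\exp\{-c(s/2-u)^+/v\}.
\end{equation}
If $s\le4V$, then $v\ge V/2$ and \eqref{eq:perm} suffices. If $4V<s\le4u$, then $u(V+u)^2/(V+s)^3\ge1/125$ and there is nothing to prove. Finally let $s>4\max(V,u)$. If $v=0$, then $P=0$. Otherwise \eqref{eq:perm} gives $P\le Cuv^2/s^3+C/n$, and $v\le V$. $\Box$

\medskip
The following construction, which we call {\em switching}, will be used three times. Fix $K\ge1$ so large that the symmetric vector $(X_1-X_2)1\{|X_1-X_2|\le K\}$ has a nonsingular covariance matrix. Suppose that we are given $k$ disjoint pairs of indices $(i_j,i_j+\ell)$, $1\le j\le k$. Let $(X_i^*)$ be a copy of the whole sequence of steps, let $\mathscr G$ be the $\sigma$-field it generates, and put
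$$Y_j=(X^*_{i_j}-X^*_{i_j+\ell})1\{|X^*_{i_j}-X^*_{i_j+\ell}|\le K\}.$$
Take independent symmetric signs $\varepsilon_j$, independent of $\mathscr G$. Exchange the two steps of the $j$th pair if $Y_j\ne0$ and $\varepsilon_j=-1$. For each value of the signs this operation preserves the law of the sequence, so we may take the result to be $(X_i)$.

Whenever $n\ge\max_j(i_j+\ell)$, every symmetric function of $X_1,\ldots,X_n$ is $\mathscr G$-measurable, and
\begin{equation}\label{eq:switch}
A_n=H_n+\xi,\qquad\xi=\frac\ell2\sum_{j=1}^k\varepsilon_jY_j,
\end{equation}
where $H_n$ is $\mathscr G$-measurable. Note that $\xi$ does not depend on $n$. Its natural scale is $\Delta=\ell\sqrt k$.

Divide the pairs into two groups of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Let $\Omega\in\mathscr G$ be the event that, in each group, $\sum_j(u\cdot Y_j)^2\ge c_0k|u|^2$ for all $u\in\mathbb R^d$. For small $c_0>0$, Hoeffding's inequality for the entries of this quadratic form gives $\pr(\Omega^c)\le Ce^{-ck}$.

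\begin{lemma}\label{lem:switch}
Fix $R\ge1$. There are constants $c,C,C_1$, not depending on $k$ or $\ell$, such that on $\Omega$
\begin{align}
\pr(|\xi-z|\le\theta\Delta\mid\mathscr G)&\le C\theta^de^{-c|z|^2/\Delta^2}&&\text{if }k^{-1/2}\le\theta\le R,\ z\in\mathbb R^d,\label{eq:up}\\
\pr(|\xi-z|\le\theta\Delta\mid\mathscr G)&\ge c\,\theta^d&&\text{if }C_1k^{-1/(2d)}\le\theta\le1,\ |z|\le R\Delta.\label{eq:low}
\end{align}
\end{lemma}

{\bf Proof.} We argue conditionally on $\mathscr G$. Esseen's inequality \cite{Ess} states that, for any random vector $\zeta$ and $t>0$,
\begin{equation}\label{eq:Ess}
\sup_z\pr(|\zeta-z|\le t)\le Ct^d\int_{|u|\le1/t}|\ep e^{iu\cdot\zeta}|\,du .
\end{equation}
Write $\xi=\xi'+\xi''$ according to the two groups, and take $t=K\theta\Delta\ge K\ell$. Since $|\cos y|\le e^{-y^2/2}$ for $|y|\le1$, both characteristic functions are bounded by $e^{-c\Delta^2|u|^2}$ for $|u|\le1/t$. Hence each of $\xi',\xi''$ gives mass at most $C\theta^d$ to any ball of radius $\theta\Delta$. This proves \eqref{eq:up} for $|z|\le2R\Delta$.

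For larger $z$, the event forces one of $\xi',\xi''$ to have norm at least $|z|/4$. By Hoeffding's inequality this has probability at most $Ce^{-c|z|^2/\Delta^2}$. The other summand is independent and supplies the factor $C\theta^d$.

For \eqref{eq:low}, the eigenvalues of the covariance matrix of $\xi/\Delta$ lie in $[c,C]$, and the third absolute moments of its summands add up to at most $Ck^{-1/2}$. By the Berry--Esseen theorem for convex sets \cite{Ben}, the probability of a ball differs from the corresponding Gaussian probability by at most $Ck^{-1/2}$. The Gaussian probability is at least $c\theta^d$, so it suffices to take $C_1$ large. $\Box$

\medskip
{\bf Proof of Proposition \ref{prop:local}.} We may assume that $n$ is large. Switch the pairs $(j,j+\ell)$, $1\le j\le k$, with $k=\ell=\lfloor n/2\rfloor$. Then $\Delta\asymp n^{3/2}$, and $\psi,V,s$ are $\mathscr G$-measurable. On $\Omega$ we have $2V^2\ge\sum_j(e\cdot Y_j)^2\ge cn$. By \eqref{eq:up}, we also have on $\Omega$
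$$\pr(|G_n|\le r\mid\mathscr G)\le C\Big(\frac r{\sqrt n}\Big)^d\sum_{j\ge1}e^{-cj^2}1\{|H_n|\le jn^{3/2}\}.$$
Put $\psi'=\psi1\{V\ge c\sqrt n\}$, with $c$ so small that $\psi'=\psi$ on $\Omega$. Chebyshev's inequality gives $\pr(|\xi|\le Kn^{3/2}\mid\mathscr G)\ge1/2$. Therefore
$$\ep\big[\psi';\,|H_n|\le jn^{3/2}\big]\le2\,\ep\big[\psi';\,|e\cdot G_n|\le(j+K)\sqrt n\big].$$
Given the unordered collection of the first $n$ steps, their order is uniform and $e,\psi',V,s$ are fixed. By Lemma \ref{lem:perm}, the last expectation is at most
$$Cj^3\sqrt n\;\ep\Big[\frac{\psi'V^2}{(V+s)^3}\Big]+\frac Cn .$$
Now sum over $j$. Since $r\ge1$, the error $\pr(\Omega^c)\le Ce^{-cn}$ is absorbed by the last term of \eqref{eq:local}. $\Box$

\subsection{Proof of the transience}

{\bf Proof of Theorem \ref{th:escape} (i).} The function $f(y)=\min\{1,(2-|y|/r)^+\}$ is Lipschitz with constant $1/r$, equals $1$ for $|y|\le r$, and vanishes for $|y|\ge2r$. Bound the maximum of $f(G_n)$ by its initial value plus its positive increments. This gives
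\begin{align}\label{eq:count}
&\pr\Big(\min_{N\le n\le2N}|G_n|\le r\Big)\nonumber\\
&\quad\le\pr(|G_N|\le2r)+\sum_{n=N+1}^{2N}\ep\Big[\min\Big(1,\frac{|G_n-G_{n-1}|}r\Big);\,|G_n|\le2r\Big].
\end{align}
Let $1\le r\le\sqrt N/2$. Proposition \ref{prop:local} with $\psi=1$ gives $\pr(|G_n|\le2r)\le C(r/\sqrt n)^d$. Next take $\psi=\min\{1,|S_n|/(nr)\}$ and $e=S_n/|S_n|$, with a fixed $e$ when $S_n=0$. Since $sV^2\le(V+s)^3$, we obtain
$$\ep\big[\psi;\,|G_n|\le2r\big]\le C\Big(\frac r{\sqrt n}\Big)^d\Big(\frac1{r\sqrt n}+\frac1n\Big)\le\frac Cn\Big(\frac r{\sqrt n}\Big)^{d-1}.$$
By \eqref{eq:speed}, the minimum in \eqref{eq:count} is at most $2\psi+4/n$ when $|G_n|\le2r$. Hence
\begin{equation}\label{eq:hit}
\pr\Big(\min_{N\le n\le2N}|G_n|\le r\Big)\le C\Big(\frac r{\sqrt N}\Big)^{d-1},\qquad r\ge1,
\end{equation}
the case $r>\sqrt N/2$ being trivial.

Fix $a>0$, and take $N=2^j$ and $r=\max\{1,a\sqrt{2N}g(N)\}$. The bounds \eqref{eq:hit} are summable in $j$. By the Borel--Cantelli lemma, a.s.\ $|G_n|>a\sqrt n\,g(n)$ for all large $n$. Since $a$ is arbitrary, (i) follows. $\Box$

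\medskip
For $d=1$ we put
$$h(x)=Q(x)+\frac{|m(x)|}x,\qquad b(x)=xh(x).$$
These functions are positive and continuous, $h\le2$, and $h(x)\to0$ as $x\to\infty$. Also $I\asymp\int_1^\infty Q\,b^{-2}dx$.

\medskip
{\bf Proof of Theorem \ref{th:rec} (i).} Write $V_n^2=\sum_{i\le n}X_i^2$. For $t=\pm1/10$ and all real $u$,
$$e^{tu-u^2}\le1+t\chi(u)-\chi(u)^2/4 .$$
This follows from Taylor's formula if $|u|\le1$, and from $e^{-0.9}<0.65$ if $|u|>1$. Take the sign of $t$ opposite to that of $m(x)$. Then $\ep\exp\{tX/x-X^2/x^2\}\le e^{-h(x)/10}$, and Markov's inequality gives
$$\pr(V_n\le x,\ |S_n|\le2x)\le Ce^{-nh(x)/10}.$$
By symmetry among the steps,
\begin{align*}
\sum_{n\ge1}\ep\big[V_n^2;\,V_n+|S_n|\le x\big]
&\le\sum_{n\ge1}n\,\ep[X^2;|X|\le x]\;\pr(V_{n-1}\le x,\ |S_{n-1}|\le2x)\\
&\le C\,\frac{x^2Q(x)}{h(x)^2}.
\end{align*}
Since $y^{-3}=3\int_y^\infty x^{-4}dx$, it follows that
$$\sum_{n\ge1}\ep\Big[\frac{V_n^2}{(V_n+|S_n|)^3};\,V_n\ge1\Big]\le C\int_1^\infty\frac{Q(x)}{x^2h(x)^2}\,dx\le CI .$$
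Fix $r\ge1$. By Proposition \ref{prop:local} with $\psi=1$, for large $n$ the probability $\pr(|G_n|\le r)$ is at most $Cr$ times the $n$th term of this series, plus $Crn^{-3/2}$. Thus $\sum_n\pr(|G_n|\le r)<\infty$ for every $r$, and $|G_n|\to\infty$ a.s. $\Box$

\subsection{Proof of the recurrence}

We begin with a form of the Borel--Cantelli lemma.

\begin{lemma}\label{lem:BC}
Let $(\mathscr H_j)$ be a filtration, $F_j\in\mathscr H_{j+1}$, $p_j\ge0$ and $\sum_jp_j=\infty$. Suppose that each of the events $\{\pr(F_j\mid\mathscr H_j)\ge p_j\}$ has probability at least $1/2$. Then $\pr(F_j\ i.o.)\ge1/2$.
\end{lemma}

{\bf Proof.} Let $\Sigma=\sum_j\pr(F_j\mid\mathscr H_j)$. If $\pr(\Sigma\le t)>1/2$ for some finite $t$, then
$$t\ge\ep[\Sigma;\Sigma\le t]\ge\sum_jp_j\big(\pr(\Sigma\le t)-1/2\big)=\infty,$$
which is impossible. So $\pr(\Sigma=\infty)\ge1/2$, and L\'evy's conditional Borel--Cantelli lemma applies. $\Box$

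\medskip
Let $d=1$. Define the left-continuous functions
$$\tau(x)=\pr(|X|\ge x),\qquad\kappa(x)=x^{-2}\ep[X^2;|X|<x],\qquad\mu(x)=\ep[X;|X|<x].$$
Then $Q=\kappa+\tau$ and $|m-\mu|\le x\tau$, so $|\mu|\le xh$. Almost everywhere, $Q'=-2\kappa/x$, $(xQ)'=\tau-\kappa$ and $|m'|\le\tau$. In particular $b$ is locally Lipschitz, with
\begin{equation}\label{eq:bprime}
|b'|\le2Q .
\end{equation}

Put $\delta=10^{-5}$ and $x_N=\min\{x\ge1:Nh(x)\le\delta\}$. Since $h(x)\ge Q(1)/x^2$ for $x\ge1$, we have $x_N\ge c\sqrt N$. Truncate the steps at $x_N$. Their drift over $N$ steps is at most $\delta x_N$, and Kolmogorov's inequality at level $x_N/40$ gives
\begin{equation}\label{eq:typ}
\pr\Big(\max_{n\le N}|S_n|>x_N/20\Big)\le\delta+1600\delta<1/50 .
\end{equation}
For an integer $L$ define
$$M_N=\max_{n\le LN}|S_n|,\qquad\mathcal C_N=\Big\{\max_{N\le n\le LN}G_n\ge\frac{x_N}2,\ \ \min_{N\le n\le LN}G_n\le-\frac{x_N}2\Big\},$$
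$$w_N=\ep\big[\min(1,N/M_N);\,\mathcal C_N\big].$$
On $\mathcal C_N$ the center of mass crosses the origin with steps of size $O(M_N/N)$. So $w_N$ measures the chance that it crosses and also lands in a given bounded interval. The next lemma shows that there are enough crossings. The one after it justifies the landing.

\begin{lemma}\label{lem:cross}
There is an absolute constant $L$ such that $I=\infty$ implies $\sum_jw_{2^j}=\infty$.
\end{lemma}

{\bf Proof.} The proof has four steps. It involves absolute constants $\lambda\ge6$ and $L\ge\lambda$, which are chosen in Steps 2 and 3 respectively.

{\em Step 1. We locate the scales responsible for the divergence of $I$.} Let $\Phi(t)=\log(1+1/t)$, so that $-\Phi'(t)=1/(t(1+t))$. First,
\begin{equation}\label{eq:div}
\int_1^\infty\frac{Q}{b(1+b)}\,dx=\infty .
\end{equation}
Otherwise $\Phi(b)$ would be bounded on $[1,\infty)$ by \eqref{eq:bprime}. Then $b$ would be bounded away from $0$, and $I$ would be finite.

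Let $\nu_\pm$ be the law of $\pm X$ restricted to $(0,\infty)$, and put
$$D_\pm=\pm\lambda\mu-x\kappa+x\tau,\qquad D_0=2xQ,\qquad D=\max(D_0,D_+,D_-).$$
Then $D\asymp xQ+|\mu|\asymp b$. As Stieltjes measures,
\begin{gather*}
d\mu=x(\nu_+-\nu_-)(dx),\\
d(x\tau)=\tau\,dx-x(\nu_++\nu_-)(dx),\qquad d(x\kappa)=-\kappa\,dx+x(\nu_++\nu_-)(dx).
\end{gather*}
Consequently
$$dD_\pm\ge Q\,dx-(\lambda+2)x\,\nu_\mp(dx),\qquad dD_0=2(\tau-\kappa)\,dx .$$
Partition $(0,\infty)$ into the four sets
$$E_\pm=\{D=D_\pm>D_0\},\quad E_0=\{D=D_0,\ \kappa>\tau/2\},\quad E_1=\{D=D_0,\ \kappa\le\tau/2\}.$$
On $\{D=D_i\}$ we have $dD\ge dD_i$. Indeed, $D-D_i$ is nonnegative, left-continuous and locally of bounded variation. The non-atomic part of its derivative vanishes on its zero set, and its jumps from that set are nonnegative. Since $2(\tau-\kappa)\ge2Q/3$ on $E_1$, we conclude that
$$dD\ge\tfrac23Q\,dx-3Q1_{E_0}\,dx-(\lambda+2)x\big(1_{E_+}\nu_-+1_{E_-}\nu_+\big)(dx).$$

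By the chain rule, $-d\Phi(D)=\vartheta\,dD$, where $\vartheta(x)$ is the average of $-\Phi'$ between $D(x)$ and $D(x+)$. As $b$ is continuous, $\vartheta\asymp1/(b(1+b))$. As $\Phi\ge0$, we have $\int_{[1,x)}\vartheta\,dD\le\Phi(D(1))$ for all $x$. Thus \eqref{eq:div} implies
\begin{equation}\label{eq:three}
\int_{E_0}\frac{Q\,dx}{b(1+b)}+\int_{E_+}\frac{x\,\nu_-(dx)}{b(1+b)}+\int_{E_-}\frac{x\,\nu_+(dx)}{b(1+b)}=\infty,
\end{equation}
where the integrals are over $x\ge1$.

We shall bound these integrals on the sets
$$J_N=\{x\ge1:\ \delta/2<Nh(x)\le\delta\}.$$
For $x\in J_N$ we have $x\ge x_N$ and $N/x\asymp1/b(x)$. The event that $LN$ given steps are all smaller than $x$ in modulus has probability at least $e^{-2\delta L}$. Conditionally on it, these steps are i.i.d.\ with mean $\mu/(1-\tau)$, of modulus at most $2\delta x/N$, and with variance $v^2\le2\delta x^2/N$. Here and below $\mu,\kappa,\tau$ are evaluated at $x$. By Kolmogorov's inequality, all their partial sums are bounded by $Cx$ with conditional probability as close to $1$ as we wish, if $C=C(L)$ is large.

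{\em Step 2. At scales in $E_0$, crossings are produced by fluctuations.} Let $x\in E_0\cap J_N$. Then $\lambda|\mu|\le3x\kappa+x\tau\le5x\kappa$, so $h\le6\kappa$. Condition the first $LN$ steps as above. We have
$$Nv^2\ge Nx^2\kappa/2\ge\delta x^2/24 .$$
Take $\lambda$ even and $n_0=\lambda N$. The centered steps divided by $v\sqrt{n_0}$ are bounded by $C/\sqrt\lambda$, with an absolute $C$. A standard Brownian motion has, with positive probability, average greater than $1$ on $[0,1/2]$ and average less than $-1$ on $[0,1]$.

By the invariance principle for triangular arrays, we can therefore fix a large absolute $\lambda$ with the following property. With probability at least $c$, the center of mass of the centered steps exceeds $v\sqrt{n_0}\ge2x$ at time $n_0/2$ and is below $-2x$ at time $n_0$. Centering changes these values by at most $2n_0|\mu|\le10\delta x$. Hence $\pr(\mathcal C_N,\ M_N\le Cx)\ge c$, and
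$$w_N\ge\frac c{1+b(x)},\qquad x\in E_0\cap J_N .$$
On $E_0\cap J_N$ we also have $Q/b\le CN\kappa/x$. Since $\int_{x_N}^\infty\kappa\,dx/x=Q(x_N)/2\le\delta/N$, we obtain
\begin{equation}\label{eq:E0}
\int_{E_0\cap J_N}\frac{Q\,dx}{b(1+b)}\le Cw_N .
\end{equation}

{\em Step 3. At scales in $E_\pm$, crossings are produced by one jump against the drift.} Let $x\in E_+\cap J_N$. Then $\lambda\mu>xQ$, so $h\le(2\lambda+1)\mu/x$ and $N\mu\ge\delta x/(4\lambda+2)$.

Fix $i\le N$, set $X_i=-x$, and condition the other steps up to time $LN$ to be smaller than $x$ in modulus. Then $G_{4N}$ has mean at most $-3x/4+8\delta x$ and variance at most $8\delta x^2$. Also $G_{LN}$ has mean at least $-x+(LN-1)\mu/2$ and variance at most $2\delta Lx^2$. By Chebyshev's inequality we can fix a large absolute $L$ such that, with conditional probability at least $1/2$,
$$G_{4N}\le-x/2,\qquad G_{LN}\ge x/2,\qquad M_N\le Cx .$$
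In this configuration $X_i$ is the unique step of largest modulus among the first $LN$. So different pairs $(i,x)$ give disjoint configurations. Summing over $i$ and integrating over $x$ gives
\begin{equation}\label{eq:Eplus}
w_N\ge cN\int_{E_+\cap J_N}\min(1,N/x)\,\nu_-(dx)\ge c\int_{E_+\cap J_N}\frac{x\,\nu_-(dx)}{b(1+b)} .
\end{equation}
Replacing $X$ by $-X$ gives the same bound for $E_-$ and $\nu_+$.

{\em Step 4.} The sets $J_{2^j}$, $j\ge0$, cover all large $x$, and the integrals in \eqref{eq:three} are finite on bounded sets. The lemma follows from \eqref{eq:three}--\eqref{eq:Eplus}. $\Box$

\begin{lemma}\label{lem:land}
Fix $a\in\mathbb R$ and $\epsilon>0$. There is $c>0$ such that, for all large $N$, on the event $\{\max_{n\le N}|S_n|\le x_N/20\}$,
$$\pr\Big(\min_{2N\le n\le(L+2)N}|G_n-a|\le\epsilon\;\Big|\;\mathscr F_N\Big)\ge c\,(w_N-N^{-1/4}).$$
\end{lemma}

{\bf Proof.} Write $x=x_N$. Let $\ell=\lfloor\eta N\rfloor$ with $0<\eta\le1/4$, and $k=\lfloor N/4\rfloor$. Cutting $(N,2N]$ into blocks of length $2\ell$, we find in it $k$ disjoint pairs at distance $\ell$. Switch these pairs. Let $C_1$ be the constant of Lemma \ref{lem:switch} for $R=1$. Since $x\ge c\sqrt N$, we can fix $\eta$ so small that
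$$C_1\ell\le\epsilon N,\qquad\Delta=\ell\sqrt k\le Nx/10 .$$
Consider the event
$$\Omega'=\Omega\cap\{|S_{2N}|\le x/10,\ |H_{2N}|\le Nx/5\},$$
which depends only on $X_1^*,\ldots,X_{2N}^*$. Reversing all the signs $\varepsilon_j$ gives another walk with the same law and the same first $N$ steps. Apply \eqref{eq:typ} to the steps in $(N,2N]$ of both walks. On the event in the lemma, with conditional probability at least $24/25$, both walks stay in $[-x/10,x/10]$ until time $2N$. In that case $|H_{2N}\pm\xi|\le Nx/5$ for both signs. Hence $\pr(\Omega'\mid\mathscr F_N)\ge1/2$ for large $N$.

Let $G'_i,M',\mathcal C'$ be defined like $G_i,M_N,\mathcal C_N$, from the steps after time $2N$. They are $\mathscr G$-measurable and independent of $X_1^*,\ldots,X_{2N}^*$. For $n\ge2N$ put $z_n=an-H_n$. Then $n(G_n-a)=\xi-z_n$, and
$$-z_{2N+i}=H_{2N}+iS_{2N}+iG'_i-a(2N+i).$$
Suppose that $\Omega'\cap\mathcal C'$ occurs. For $i\ge N$, the terms other than $iG_i'$ have total modulus at most $i(3x/10+3|a|)\le2ix/5$. So, for $2N\le n\le(L+2)N$, the sequence $z_n$ takes a value at least $\Delta$ and a value at most $-\Delta$. Its increments are bounded by $M'+x/10+|a|\le2M'$, because $M'\ge x/2$. Thus every closed subinterval of $[-\Delta,\Delta]$ of length $2M'$ contains one of these $z_n$.

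Suppose in addition that $M'\le N^{5/4}$. Since $\Delta\asymp N^{3/2}$, we can select at least $c\Delta/(M'+\ell)$ of the points $z_n$ in $[-\Delta,\Delta]$, at mutual distances greater than $2C_1\ell$. The corresponding events $\{|\xi-z_n|\le C_1\ell\}$ are disjoint, and each implies $|G_n-a|\le\epsilon$. By \eqref{eq:low} with $\theta=C_1k^{-1/2}$, their union has conditional probability given $\mathscr G$ at least
$$\frac{c\Delta}{(M'+\ell)\sqrt k}\ge c\min(1,N/M').$$
Finally, $\ep[\min(1,N/M');\,\mathcal C',\,M'\le N^{5/4}]\ge w_N-N^{-1/4}$. Taking the conditional expectation given $\mathscr F_N$ proves the lemma. $\Box$

\medskip
{\bf Proof of Theorem \ref{th:rec} (ii).} Choose an integer $q$ with $2^q\ge L+2$. By Lemma \ref{lem:cross}, there is $i$ such that $\sum_jw_{N_j}=\infty$ for $N_j=2^{i+qj}$. Apply Lemma \ref{lem:BC} with $\mathscr H_j=\mathscr F_{N_j}$ and $p_j=c(w_{N_j}-N_j^{-1/4})^+$, for large $j$. By \eqref{eq:typ} and Lemma \ref{lem:land},
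$$\pr\big(\liminf_n|G_n-a|\le\epsilon\big)\ge1/2 .$$
A permutation of finitely many steps changes $G_n$ by $O(1/n)$. By the Hewitt--Savage law, $\liminf_n|G_n-a|$ is therefore a.s.\ constant, and the constant must be $0$. This holds simultaneously for all rational $a$, and the set of limit points is closed. $\Box$

\medskip
{\bf Proof of Theorem \ref{th:escape} (ii).} It is enough to prove that
\begin{equation}\label{eq:red}
\liminf_n\frac{|G_n|}{\sqrt n\,g(n)}\le1\ \ a.s.\qquad\text{when }\ g_0(n):=(\log(n+2))^{-2}\le g(n)\le1
\end{equation}
and \eqref{eq:test} diverges. Indeed, for a general $g$ and $\epsilon>0$, apply \eqref{eq:red} to $g_1=\max\{g_0,\min(1,\epsilon g)\}$. Then $|G_n|\le2\sqrt n\,g_1(n)$ infinitely often. By part (i), $g_1(n)=g_0(n)$ for only finitely many of these $n$. So $|G_n|\le2\epsilon\sqrt n\,g(n)$ infinitely often.

Switch $k$ pairs in $(N,2N]$, with $k=\ell=\lfloor N/4\rfloor$. We have $\ep|H_{2N}|^2\le\ep|A_{2N}|^2\le C\Delta^2$. Also $(H_{3N}-H_{2N})/\Delta=(A_{3N}-A_{2N})/\Delta$ has a nondegenerate normal limit. So for a large fixed $R$ and all large $N$, the $\mathscr G$-measurable event
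$$\Omega''=\Omega\cap\Big\{|H_{2N}|\le R\Delta,\ \ |H_{3N}-H_{2N}|\ge\Delta/R,\ \ \max_{2N\le n\le3N}|S_n|\le N\Big\}$$
has probability at least $3/4$.

Put $\theta=g(3N)$. On $\Omega''$ the increments of $H_n$ on $[2N,3N]$ are at most $N<\theta\Delta$. For each integer $0\le i\le1/(3R\theta)$, take the first $n\ge2N$ with $|H_n-H_{2N}|\ge3i\theta\Delta$. The resulting points $-H_n$ are more than $2\theta\Delta$ apart and have norm at most $(R+2)\Delta$. By \eqref{eq:low},
$$\pr\Big(\min_{2N\le n\le3N}|A_n|\le\theta\Delta\;\Big|\;\mathscr F_N\Big)\ge c\,g(3N)^{d-1}\,\pr(\Omega''\mid\mathscr F_N).$$
The last factor is at least $1/2$ with probability at least $1/2$. The event on the left implies $|G_n|\le\sqrt n\,g(n)$ for some $n\in[2N,3N]$. Lemma \ref{lem:BC} with $N=4^j$ and the Hewitt--Savage law now give \eqref{eq:red}. $\Box$

\medskip
{\bf Proof of Corollary \ref{cor:CF}.} (i) Let $\varphi_U$ be the characteristic function of $U_1X_1$. We have $1-u^{-1}\sin u\asymp\chi(u)^2$ and $u^{-1}(1-\cos u)=\chi(u)/2+O(\chi(u)^2)$. Hence
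$$1-\mathrm{Re}\,\varphi_U(1/x)\asymp Q(x),\qquad\mathrm{Im}\,\varphi_U(1/x)=\frac{m(x)}{2x}+O(Q(x)).$$
It follows that $|1-\varphi_U(1/x)|\asymp h(x)$ and $\int_0^1\mathrm{Re}\,(1-\varphi_U(t))^{-1}dt\asymp I$. Now use \eqref{eq:CF}.

(ii) By the classical criterion for the weak law of large numbers, $x\tau(x)\to0$ and $\mu(x)\to0$. Then $m(x)\to0$ and $xQ(x)=2x^{-1}\int_0^xy\tau(y)\,dy\to0$. So $1/b(x)\to\infty$, and \eqref{eq:bprime} gives $I=\infty$.

(iii) For $1/x\le t\le2/x$ we have $|1-\varphi(t)|\le Ch(x)$. Also $\int_1^2(1-\cos yu)\,dy\ge c\chi(u)^2$. Therefore
$$\int_{1/x}^{2/x}\mathrm{Re}\,\frac1{1-\varphi(t)}\,dt\ge\frac{c\,Q(x)}{xh(x)^2}.$$
Integrating with respect to $dx/x$ shows that $I=\infty$ implies \eqref{eq:CF}. So a transient walk has $I<\infty$.

As for the converse, Shepp \cite{Shepp} showed that, given any function tending to $0$, there is a recurrent symmetric walk whose tail $\pr(|X|>x)$ is at least that function for large $x$. Take the function $x^{-1/2}$. Then $m=0$ and $Q(x)\ge x^{-1/2}$ for large $x$, so $I<\infty$. $\Box$

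\subsection{Proof of the results on the elephant random walk}

{\bf Proof of Theorem \ref{th:ERW}.} (i) For $p>3/4$, transience follows from Theorem \ref{th:Zhang} (iii). Let $p\le3/4$. Then $T_n/n\to0$, so $\Gamma_n-\Gamma_{n-1}\to0$ by the identity \eqref{eq:speed}. It therefore suffices to show that $\Gamma_n$ is unbounded above and below.

If $\rho<1/2$, then $\mathcal Y(4^j)/8^j$ is a nondegenerate centered Gaussian sequence. It is stationary and ergodic, because Brownian scaling is ergodic. So it exceeds $1$ infinitely often and is below $-1$ infinitely often. If $\rho=1/2$, the integral in Theorem \ref{th:Zhang} (ii) is a Brownian motion at time $\log n$. It exceeds $\sqrt{\log n}$ infinitely often and is below $-\sqrt{\log n}$ infinitely often. In both cases Theorem \ref{th:Zhang} gives the claim.

\smallskip
(ii) It suffices to prove \eqref{eq:hit} for $\Gamma_n$ and large $N$. We first control the speed. Let $P_n=\sum_{k\le n}\sigma_k$. The conditional mean of $\sigma_{n+1}$ given the past is $\rho P_n/n$. The process
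$$\mathcal M_n=(n+\rho)P_n-(1+\rho)\sum_{k\le n}P_k$$
has $\mathcal M_1=0$ and $\mathcal M_{n+1}-\mathcal M_n=n\sigma_{n+1}-\rho P_n$. It is thus a martingale with $\ep|\mathcal M_n|^2\le n^3$. Put
$$R_n=(1+\rho/n)T_n-(1+\rho)\Gamma_n .$$
Then $R_n-\mu_Z\mathcal M_n/n$ is a combination of the orthogonal vectors $\sigma_k(Z_k-\mu_Z)$, $k\le n$, with bounded coefficients. Hence
\begin{equation}\label{eq:R}
\ep|R_n|^2\le Cn,\qquad|T_n|\le2|R_n|+4|\Gamma_n| .
\end{equation}

Next we use the steps that are never recalled. They are leaves of the random recursive tree of K\"ursten \cite{Kur}; see Peres and Qin \cite{PQ} for a related use of this tree. Call $i\in[2,n/2]$ a leaf if none of $\beta_i,\ldots,\beta_{n-1}$ equals $i$. This has probability $(i-1)/(n-1)$. Changing one $\beta_j$ changes the number of leaves by at most one. By the bounded differences inequality, there are at least $n/10$ leaves outside an event of probability $Ce^{-cn}$. Divide the leaves into two groups whose sizes differ by at most one.

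Let $\mathscr H$ be generated by $\beta_1,\ldots,\beta_{n-1}$ and by the $(\sigma_i,Z_i)$ for which $i\le n$ is not a leaf. Given $\mathscr H$, the steps $\sigma_iZ_i$ at the leaves are independent, and each has one of $2d$ fixed laws. Since $d\ge2$ and $p<1$, none of these laws is carried by an affine hyperplane. So their characteristic functions are bounded in modulus by $e^{-c|u|^2}$ near $0$. The weights of these steps in $\Gamma_n$ lie in $[1/2,1]$. Suppose that there are at least $n/10$ leaves and $r\ge1$. By \eqref{eq:Ess}, the contribution of either group to $\Gamma_n$ then has conditional probability at most $C(r/\sqrt n)^d$ of lying in any given ball of radius $2r$.

Write $R_n=R^{(0)}+R^{(1)}+R^{(2)}$, where $R^{(0)}=\ep[R_n\mid\mathscr H]$ and $R^{(1)},R^{(2)}$ are the conditionally centered contributions of the two groups. These terms are orthogonal, so $\ep|R^{(j)}|\le C\sqrt n$ by \eqref{eq:R}. Each of them is conditionally independent of at least one group. Hence, for $1\le r\le\sqrt n$,
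$$\pr(|\Gamma_n|\le2r)\le C\Big(\frac r{\sqrt n}\Big)^d,\qquad\ep\big[|R_n|;\,|\Gamma_n|\le2r\big]\le C\sqrt n\Big(\frac r{\sqrt n}\Big)^d .$$
Here the exceptional event is absorbed by the Cauchy--Schwarz inequality. By \eqref{eq:speed} and \eqref{eq:R},
$$\ep\Big[\frac{|\Gamma_n-\Gamma_{n-1}|}r;\,|\Gamma_n|\le2r\Big]\le\frac Cn\Big(\frac r{\sqrt n}\Big)^{d-1}.$$
Inequality \eqref{eq:count} holds for any random sequence. It now gives \eqref{eq:hit} for $\Gamma_n$.

\smallskip
(iii) By (ii) and the reduction used for \eqref{eq:red}, we may assume that $g_0\le g\le1$ and prove that the lower limit is at most $1$. We use Theorem \ref{th:Zhang} (i), and note that $\mathcal Y(t)-\mathcal Y(\lfloor t\rfloor)=o(t)$ a.s. It is then enough to show that a.s.
\begin{equation}\label{eq:Yhit}
\min_{2N\le t\le3N}|\mathcal Y(t)|\le g(3N)N^{3/2}\quad\text{for infinitely many }N=4^j .
\end{equation}

Take a smooth $\phi\ge0$ with compact support in $(1,2)$, normalized so that $f(s)=\phi'(s)-\rho\phi(s)/s$ has $\int f^2=1$. Then $t^\rho\int_0^ts^{-\rho}f(s)\,ds=\phi(t)$. The vector $\zeta=\int f\,dB$ is standard normal. It is independent of $W$ and of $B^\perp(t)=B(t)-\zeta\int_0^tf$, and $B^\perp=B$ on $[0,1]$. For $t\ge2$,
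$$\mathcal Y(t)=\mathcal Y^\perp(t)+a_0\zeta,\qquad a_0=\frac{\mu_Z}{\sqrt d}\int\phi\ne0,$$
where $\mathcal Y^\perp$ is a continuous process determined by $(W,B^\perp)$.

For large $R$, the event $F=\{|\mathcal Y^\perp(2)|\le R,\ |\mathcal Y^\perp(3)-\mathcal Y^\perp(2)|\ge1/R\}$ has positive probability. On $F$, for $0<\theta\le1$, the $\theta$-neighborhood of the curve $\mathcal Y^\perp([2,3])$ has volume at least $c\theta^{d-1}$ inside the ball of radius $R+2$ about the origin. Let $\mathscr B_t$ be the filtration of $(W,B)$. Integrating over $\zeta$ gives
$$\pr\Big(\min_{2\le t\le3}|\mathcal Y(t)|\le\theta\;\Big|\;\mathscr B_1\Big)\ge c\,\theta^{d-1}\,\pr(F\mid\mathscr B_1).$$
By Brownian scaling, the $j$th event in \eqref{eq:Yhit} has conditional probability given $\mathscr B_{4^j}$ at least $c\,g(3\cdot4^j)^{d-1}\eta_j$. Here $(\eta_j)$ is a nonnegative stationary ergodic sequence with mean $\pr(F)>0$. Since $g$ is non-increasing, the ergodic theorem and summation by parts show that these bounds have an infinite sum a.s. L\'evy's conditional Borel--Cantelli lemma gives \eqref{eq:Yhit}. $\Box$

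\end{document}
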